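\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Trees with few leaves in tournaments, one path at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benford and Montgomery proved that, for some constant $C$, an oriented tree with $n$ vertices and $k$ leaves appears in any tournament with $n+Ck$ vertices. We give a short proof of this theorem. The long directed paths of the tree, which were previously routed simultaneously, are embedded one at a time by an induction on nested intervals of a median order. We also shorten the proof of their second theorem, that $n+k-2$ vertices are enough when $n$ is large in terms of $k$.
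\end{abstract}

\section{Introduction}
Sumner conjectured in 1971 (see~\cite{RW}) that a tournament with $2n-2$ vertices contains each oriented tree with $n\geq 2$ vertices. Stars show that no smaller number would do. The first linear bound is due to H\"aggkvist and Thomason~\cite{HaT}. Havet and Thomass\'e~\cite{HT} brought median orders to the problem, and these led to the bound $3n-3$ of El Sahili~\cite{ES}, to an improvement by Dross and Havet~\cite{DH}, and recently to the bound $\lceil(18n-23)/7\rceil$ of Ai and Lian~\cite{AL}. For large $n$, the conjecture is a theorem of K\"uhn, Mycroft and Osthus~\cite{KMO}.

Trees with few leaves need much less room. Thomason~\cite{Th} proved that a sufficiently long oriented path lies in every tournament with the same number of vertices. For $n$-vertex trees with $k$ leaves, H\"aggkvist and Thomason~\cite{HaT} showed that $n+2^{O(k^3)}$ vertices suffice, and Havet and Thomass\'e (see~\cite{Ha}) conjectured that $n+k-1$ do. Dross and Havet~\cite{DH} lowered the excess to $O(k^2)$, and Benford and Montgomery~\cite{BM} then found its correct order of magnitude. Our main purpose is to give a short proof of their theorem.

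\begin{theorem}[\cite{BM}]\label{thm:linear}
There is a constant $C$ such that an oriented tree with $n$ vertices and $k$ leaves can be embedded in any tournament with at least $n+Ck$ vertices.
\end{theorem}

Our proof gives $C=476$, within the bound $C<500$ stated in~\cite{BM}. That paper also settles a conjecture of Dross and Havet by determining the exact excess for large $n$, and we give a shorter proof of this as well.

\begin{theorem}[\cite{BM}]\label{thm:exact}
If $n$ is sufficiently large in terms of $k$, then an oriented tree with $n$ vertices and $k$ leaves can be embedded in any tournament with $n+k-2$ vertices.
\end{theorem}

Benford and Montgomery~\cite{BM2} later showed that $n+k+o(n)$ vertices suffice for all $k$. Liu and Gao~\cite{LG} have recently proved that Theorem~\ref{thm:exact} holds once $n/k$ exceeds an absolute constant, by an argument that takes Theorem~\ref{thm:linear} as an input. We know of no earlier proof of Theorem~\ref{thm:linear} besides the original one.

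The difficulty in Theorem~\ref{thm:linear} is to embed $O(k)$ directed paths between given vertices while wasting only $O(1)$ vertices per path. In~\cite{BM}, the tree is arranged in levels, and all the paths between two levels are grown together by a modified form of the procedure of Dross and Havet. The analysis of this procedure~\cite[Lemma~3.2]{BM} is the longest part of that proof. We need neither the levels nor the procedure. We give each interval of a median order a weight, which discounts the vertices already used in it. A single induction (Lemma~\ref{lem:extend}) then embeds one path and splits both the tree and the interval in two.

The other ingredients come from earlier work. As in~\cite{BM}, we quote a linear bound for Sumner's problem and a theorem of Thomason on non-directed paths, and we apply the latter by duplicating leaves. Lemma~\ref{lem:short} is essentially \cite[Lemma~2.9]{BM}, and our proof condenses the argument given there. Moving greedily to the first unused out-neighbour is a standard device~\cite{HT,DH}. The nested order produced by our induction is in the spirit of the one-stack layouts of directed trees of Heath, Pemmaraju and Trenk~\cite{HPT}.

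Section~\ref{sec:prelim} contains notation and preliminary results. We prove Theorem~\ref{thm:linear} in Section~\ref{sec:linear} and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}, in each case after a sketch.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
A digraph $G$ has $|G|$ vertices. If $xy$ is an edge, we write $x\to y$ and say that $x$ \emph{dominates} $y$. Degrees and leaves of an oriented tree are those of the underlying tree. The \emph{length} $\ell(P)$ of a path $P$ is its number of edges, and its \emph{blocks} are its maximal directed subpaths. A single vertex counts as a directed path. A path $P$ in a tree $T$ is \emph{bare} if its internal vertices have degree 2 in $T$, and then $T-P$ is obtained by deleting the edges and internal vertices of $P$. An \emph{out-arborescence} is a rooted tree with all edges directed away from the root, and an \emph{in-arborescence} is its reverse. By \emph{directional duality} we mean the symmetry that reverses all edges and all vertex orders.

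\subsection{Median orders}
A \emph{median order} of a tournament is a linear order $<$ of its vertices with as many edges $x\to y$ satisfying $x<y$ as possible. From now on, $G$ is a tournament with a fixed median order, and intervals refer to this order. We write $(x,y)$ for the set of vertices strictly between $x$ and $y$. For an interval $I$, we write $I_{<v}$ and $I_{>v}$ for its parts before and after $v$.

\begin{lemma}\label{lem:median}
The vertex immediately before an interval $I$ dominates at least half of $I$, and the vertex immediately after $I$ is dominated by at least half of $I$. In particular, each vertex dominates its successor.
\end{lemma}
\begin{proof}
Otherwise, moving that vertex to the other side of $I$ would give a better order.
\end{proof}

Given a set $A\subseteq V(G)$, to be thought of as the vertices already used, the \emph{weight} of an interval $I$ is
\[
w_A(I)=|I|-6|I\cap A|.
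\]
Weight is additive over disjoint intervals, and adding $t$ vertices of $I$ to $A$ lowers $w_A(I)$ by at most $6t$.

\begin{lemma}\label{lem:weight}
If $j$ is an integer with $1\leq j\leq w_A(I)$, then $I$ has an initial segment of weight exactly $j$ whose last vertex is not in $A$. It also has a final segment of weight exactly $j$.
\end{lemma}
\begin{proof}
Each vertex contributes $1$ to the weight if it is outside $A$, and $-5$ otherwise. So we may take the shortest initial, or final, segment of weight at least $j$.
\end{proof}

We quote two results proved with median orders. The first is a slightly weakened form of El Sahili's bound, for which any linear bound could be substituted. The second is needed only for Theorem~\ref{thm:exact}.

\begin{theorem}[\cite{ES}]\label{thm:ES}
A tournament with $3t$ vertices contains each oriented tree with $t$ vertices.
\end{theorem}

\begin{theorem}[{\cite[Theorem~12]{DH}}]\label{thm:DH}
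Let $S$ be an out-arborescence in which $q$ vertices have no out-neighbour, and let $I$ be an interval with $|S|+q-1$ vertices. Then $I$ contains a copy of $S$ rooted at the first vertex of $I$.
\end{theorem}

\subsection{Non-directed paths}
A path that changes direction next to both of its ends can be embedded with very little waste, provided that there are two choices for each end.

\begin{theorem}[{Thomason~\cite[Theorem~5]{Th}}]\label{thm:Th}
Let $Q$ be an oriented path with at least $5$ vertices whose first and last blocks have length $1$. Given disjoint $2$-element sets $X$ and $Y$ in a tournament with $|Q|+2$ vertices, some copy of $Q$ in this tournament starts in $X$ and ends in $Y$.
\end{theorem}

\subsection{Short directed paths}
An interval of positive weight can, with a little to spare, be crossed in three steps.

\begin{lemma}\label{lem:short}
If $x<y$ and $w_A((x,y))\geq 5$, then there is a directed path of length $3$ from $x$ to $y$ with internal vertices in $(x,y)\setminus A$.
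\end{lemma}
\begin{proof}
Put $I=(x,y)$. Let $X$ be the set of out-neighbours of $x$ in $I\setminus A$, and $Y$ the set of in-neighbours of $y$ in $I\setminus A$. By Lemma~\ref{lem:median}, both have size at least $|I|/2-|I\cap A|$. Suppose that no edge goes from $X$ to $Y$, so that in particular $|X\cap Y|\leq 1$.

Each maximal interval $D$ of $I\setminus X$ is immediately preceded by a vertex of $X\cup\{x\}$. This vertex dominates at least half of $D$, but no vertex of $D\cap Y$ (as $x$ dominates no vertex of $Y\setminus X$). Hence at most half of $I\setminus X$ lies in $Y$, and so $2(|Y|-1)\leq |I|-|X|$. Therefore
\[
|I|+2\geq |X|+2|Y|\geq \tfrac32|I|-3|I\cap A|,
\]
which says that $w_A(I)\leq 4$, a contradiction.
\end{proof}

\subsection{Trees}
\begin{proposition}\label{prop:pieces}
An oriented tree $T$ with $k\geq 2$ leaves has at most $2k$ vertices of degree other than $2$. Its vertices of degree $2$ can be partitioned into at most $4k$ directed paths and at most $2k$ non-directed paths, so that the non-directed paths have first and last blocks of length $1$ and no edge of $T$ joins two of them.
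\end{proposition}
\begin{proof}
As $\sum_v(d_T(v)-2)=-2$, at most $k-2$ vertices have degree above $2$. Suppressing the vertices of degree $2$ thus gives a tree with fewer than $2k$ vertices, so the vertices of degree $2$ induce fewer than $2k$ paths in $T$. If such a path is not directed, take its subpath from the last edge of its first block to the first edge of its last block. Deleting the vertices of this subpath leaves at most two directed paths.
\end{proof}

We fix such a partition and call its paths the \emph{pieces} of $T$.

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}
In Section~\ref{sec:reduce} we dispose of the non-directed pieces, which reduces Theorem~\ref{thm:linear} to the following.

\begin{theorem}\label{thm:directed}
Let $T$ be an oriented tree, and let $\cP$ be a family of $r$ vertex-disjoint directed bare paths in $T$, each of length at least $6$. Suppose that $s$ vertices of $T$ are not internal to any path in $\cP$. Then any tournament with at least $|T|+14s+49r$ vertices contains $T$.
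\end{theorem}

Deleting the edges and internal vertices of the paths in $\cP$ breaks $T$ into trees which, borrowing a term from~\cite{DH}, we call \emph{islands}. Suppose that an island has been embedded, and that $P\in\cP$ leads from it to a subtree $H$. We give $H$ an interval at the far right of the available space, place its first island there, and give $P$ the interval just before that of $H$. The copy of $P$ takes three steps to reach its interval, runs greedily along it, and takes three more steps to reach $H$. We cannot control where the internal vertices of the two short paths fall. However, the space they fall in has not yet been shared out among the other paths, and they lower its weight by only a constant. We can therefore continue separately with $H$ and with the rest of the tree.

We show how to embed one path and one island in Section~\ref{sec:one}, and carry out the induction in Section~\ref{sec:induction}.

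\subsection{Reduction to directed paths}\label{sec:reduce}
Let $Q$ be a non-directed piece of $T$ with at least $5$ vertices. Each of its endvertices $u$ and $v$ has one neighbour outside $Q$. To \emph{shorten} $Q$, delete its internal vertices, add the edge $uv$, and add two leaves $u'$ and $v'$. Here $u'$ is joined to the outside neighbour of $u$ in the same direction as $u$ is, and likewise for $v'$. This gives a tree in which $Q$ has been replaced by four vertices.

\begin{lemma}\label{lem:restore}
Let $T'$ be obtained from $T$ by shortening $q$ pieces. If $G$ contains $T'$ and $|G|\geq|T|+2q$, then $G$ contains $T$.
\end{lemma}
\begin{proof}
A copy of $T'$ leaves at least $2q+\sum_Q(|Q|-4)=\sum_Q(|Q|-2)$ vertices unused, where the sums are over the shortened pieces. Give each such $Q$ its own set of $|Q|-2$ unused vertices, together with the images of $u,u',v,v'$. By Theorem~\ref{thm:Th}, these $|Q|+2$ vertices contain a copy of $Q$ from the image of $u$ or $u'$ to the image of $v$ or $v'$. The two outside neighbours of $Q$ lie in no non-directed piece, so they keep their images, and are correctly joined to this copy.
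\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear} from Theorem~\ref{thm:directed}]
Let $T$ have $n\geq2$ vertices and $k$ leaves, and let $|G|\geq n+476k$. Shorten every non-directed piece with at least $5$ vertices, obtaining a tree $T'$ with $|T'|\leq n$. The directed pieces are still bare paths in $T'$. Let $\cP$ consist of those with length at least $6$.

Consider the quantity $14s+49r$ for $T'$ and $\cP$. A vertex outside the pieces contributes $14$ to it, and a non-directed piece at most $4\cdot14=56$. A directed piece contributes $2\cdot14+49=77$ if it is in $\cP$, and at most $6\cdot14=84$ otherwise. By Proposition~\ref{prop:pieces},
\[
14s+49r\leq 14\cdot 2k+56\cdot 2k+84\cdot 4k=476k.
\]
Thus $G$ contains $T'$ by Theorem~\ref{thm:directed}, and then contains $T$ by Lemma~\ref{lem:restore}.
\end{proof}

\subsection{Embedding one path and one island}\label{sec:one}

\begin{lemma}\label{lem:path}
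Let $\ell\geq 6$ and $x<y$. Let $J\subseteq(x,y)$ be an interval with $w_A(J)\geq\ell$, and suppose that the parts of $(x,y)$ before and after $J$ each have weight at least $5$. Then there is a directed path of length $\ell$ from $x$ to $y$ with internal vertices in $(x,y)\setminus A$, of which at most two lie before $J$ and at most two lie after $J$.
\end{lemma}
\begin{proof}
We find a directed path $u_1\to\dots\to u_{\ell-5}$ in $J\setminus A$, increasing in the order, with $w_A(J_{>u_i})\geq\ell-i$ for each $i$. By Lemma~\ref{lem:weight} with $j=1$, we can choose $u_1$ so that also $w_A(J_{<u_1})=0$. Given $u_i$, the interval $J_{>u_i}$ has positive weight, so fewer than half of its vertices are in $A$. By Lemma~\ref{lem:median}, it contains an out-neighbour of $u_i$ outside $A$. Let $u_{i+1}$ be the first one. By Lemma~\ref{lem:median} again, at least half of $(u_i,u_{i+1})$ lies in $A$, so this interval has weight at most $0$. Hence $w_A(J_{>u_{i+1}})\geq w_A(J_{>u_i})-1$, as required.

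Both $(x,u_1)$ and $(u_{\ell-5},y)$ have weight at least $5$. Applying Lemma~\ref{lem:short} to each of them completes the path.
\end{proof}

\begin{lemma}\label{lem:island}
Let $K$ be an oriented tree, let $a,b\geq0$ be integers, and let $I$ be an interval with $w_A(I)\geq a+15|K|+b$. Then $I\setminus A$ contains a copy of $K$ such that, if $A'$ is the union of $A$ and the vertex set of this copy, each vertex $v$ of the copy satisfies
\[
w_{A'}(I_{<v})\geq a\quad\text{and}\quad w_{A'}(I_{>v})\geq b.
\]
\end{lemma}
\begin{proof}
Put $t=|K|$. For each integer $j$ with $a+6t<j\leq a+9t$, Lemma~\ref{lem:weight} gives a vertex of $I\setminus A$ that ends an initial segment of $I$ of weight $j$. These $3t$ vertices are distinct, and each of them, $v$ say, has $w_A(I_{<v})\geq a+6t$ and $w_A(I_{>v})\geq b+6t$. Embed $K$ among them by Theorem~\ref{thm:ES}. Passing from $A$ to $A'$ lowers each weight by at most $6t$.
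\end{proof}

\subsection{Proof of Theorem~\ref{thm:directed}}\label{sec:induction}
Here each tree $T$ comes with a family $\cP$ as in Theorem~\ref{thm:directed}. For $P\in\cP$, the two components of $T-P$ inherit the other paths of $\cP$ that they contain. Define the \emph{cost} of $T$ to be
\[
c(T)=15s+\sum_{P\in\cP}\bigl(\ell(P)+48\bigr)=|T|+14s+49r.
\]
Let $K$ be an island, and suppose that $d$ paths $P\in\cP$ start or end in $K$. For each of them, let $H_P$ be the component of $T-P$ not containing $K$. The weights that we need before and after a copy of $K$ are, respectively,
\begin{align*}
c^-(T,K)&=12d+\sum_{P\text{ ends in }K}\bigl(\ell(P)+c(H_P)+24\bigr),\\
c^+(T,K)&=12d+\sum_{P\text{ starts in }K}\bigl(\ell(P)+c(H_P)+24\bigr).
\end{align*}
Directly from the definitions,
\begin{equation}\label{eq:cost}
c(T)=c^-(T,K)+15|K|+c^+(T,K).
\end{equation}

\begin{lemma}\label{lem:extend}
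Let $K$ be an island of $T$, let $I$ be an interval, and let $A\subseteq V(G)$. Suppose that $\phi$ embeds $K$ into $I\cap A$, and that each $v\in\phi(K)$ satisfies
\[
w_A(I_{<v})\geq c^-(T,K)\quad\text{and}\quad w_A(I_{>v})\geq c^+(T,K).
\]
Then $\phi$ extends to an embedding of $T$ that maps all other vertices into $I\setminus A$.
\end{lemma}
\begin{proof}
We use induction on $|\cP|$. If $\cP$ is empty, then $T=K$. Otherwise, by directional duality, we may assume that some $P\in\cP$ starts at a vertex $x$ of $K$. Let $T_0$ and $H$ be the components of $T-P$, with $K\subseteq T_0$. Say that $P$ ends at the vertex $y$ of the island $K'\subseteq H$.

The part of $I$ after $\phi(K)$ has weight at least $c^+(T,K)\geq \ell(P)+c(H)+24$. Using Lemma~\ref{lem:weight} twice, split $I$ into consecutive intervals $L,J,R$ with
\[
\phi(K)\subseteq L,\qquad w_A(J)=\ell(P),\qquad w_A(R)=c(H)+24.
\]
Passing from $T$ to $T_0$ lowers $d$ by one and removes the term for $P$ from $c^+$. So each $v\in\phi(K)$ satisfies
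\begin{equation}\label{eq:left}
w_A(L_{<v})\geq c^-(T_0,K)+12\quad\text{and}\quad w_A(L_{>v})\geq c^+(T_0,K)+12.
\end{equation}
By Lemma~\ref{lem:island}, and \eqref{eq:cost} for $H$, there is an embedding $\psi$ of $K'$ into $R\setminus A$ such that, with $A'=A\cup\psi(K')$, each $v\in\psi(K')$ satisfies
\begin{equation}\label{eq:right}
w_{A'}(R_{<v})\geq c^-(H,K')+12\quad\text{and}\quad w_{A'}(R_{>v})\geq c^+(H,K')+12.
\end{equation}
Weights within $L$ and $J$ are the same for $A'$ as for $A$. By \eqref{eq:left} and \eqref{eq:right}, we can thus apply Lemma~\ref{lem:path} with $A'$ to get a copy of $P$ from $\phi(x)$ to $\psi(y)$. Its internal vertices lie in $I\setminus A'$, with at most two in $L$ and at most two in $R$. Add them all to $A'$, and call the result $A''$.

This lowers the weights in \eqref{eq:left} and \eqref{eq:right} by at most $12$. By induction, therefore, $\phi$ extends to $T_0$ with its new vertices in $L\setminus A''$, and $\psi$ extends to $H$ with its new vertices in $R\setminus A''$. Together with the copy of $P$, these give the required embedding.
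\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Let $|G|\geq c(T)$, and let $K$ be any island. By \eqref{eq:cost}, Lemma~\ref{lem:island} applies with $I=V(G)$, $A=\emptyset$, $a=c^-(T,K)$ and $b=c^+(T,K)$. Lemma~\ref{lem:extend} extends the resulting copy of $K$ to a copy of $T$.
\end{proof}

This completes the proof of Theorem~\ref{thm:linear}.

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}
Here we keep the plan of~\cite[Section~4]{BM}. In the main case, nearly all of $T$ lies on a few very long directed paths. Each of these receives an interval, is embedded last, and takes every vertex left over there. Vertices are then wasted only at the two ends of the median order, where Theorem~\ref{thm:DH} limits the loss to $k-2$. The savings over~\cite{BM} are that a greedy path replaces the random absorbing path, and that the decomposition of $T$ is more direct.

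\subsection{Spanning directed paths}

\begin{lemma}\label{lem:span}
Let $m\geq1$, and let $U$ be an interval with at least $14m$ vertices. Suppose that $A\subseteq U$ has at most $m$ vertices, none among the first $7m$ or the last $7m$ of $U$. Then some directed path from the first to the last vertex of $U$ has vertex set $U\setminus A$.
\end{lemma}
\begin{proof}
Start at the first vertex of $U$, and repeatedly move to the first later out-neighbour outside $A$. This is the successor of the current vertex unless the successor is in $A$. In that case at least $7m$ vertices of $U$ remain, so a move within $U$ exists by Lemma~\ref{lem:median}. We thus reach the last vertex of $U$ along an increasing directed path $P$.

Each interval skipped by $P$ begins with a vertex of $A$ and has at least half of its vertices in $A$. So $P$ misses at most $2m$ vertices of $U$, and each missed vertex $v$ has at least $5m$ vertices of $U$ on either side. By Lemma~\ref{lem:median}, $v$ has an earlier in-neighbour and a later out-neighbour on $P$. Hence any directed path that avoids $v$, and contains the vertices of $P$ in order, has consecutive vertices $u,u'$ with $u\to v\to u'$. We can therefore insert the missed vertices outside $A$ one at a time.
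\end{proof}

\subsection{Decomposing the tree}

\begin{lemma}\label{lem:decomp}
Let $T$ be an oriented tree with $k\geq2$ leaves and at least $(10^5k)^{4k+2}$ vertices, whose non-directed pieces each have fewer than $1000k$ vertices. Then, for some $r\geq1$ and $m\geq 10k$, the tree $T$ is the union of vertex-disjoint forests $F_0,\dots,F_r$ and of directed paths, internally disjoint from the forests and from each other, with the following properties.
\begin{enumerate}
\item[\textup{i)}] Each path runs from $F_{i-1}$ to $F_i$ for some $1\leq i\leq r$, called its \emph{index}.
\item[\textup{ii)}] For each $i$, one path $M_i$ of index $i$ has length at least $9000m+3$, and its endvertices have degree $2$ in $T$. All other paths, called \emph{links}, have length $3$.
\item[\textup{iii)}] At most $m-2r$ vertices of $T$ are not internal to any of $M_1,\dots,M_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
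Put $\lambda=10^5k$. As there are at most $4k$ directed pieces, for some $2\leq j\leq 4k+2$ none of them has length in $[10^4\lambda^{j-1},10^4\lambda^{j})$. Let $m=\lambda^j$, and let $P_1,\dots,P_r$ be the directed pieces of length at least $10^4m$. Every other directed piece has at most $m/(10k)$ vertices. So the number of vertices not internal to any $P_i$ is at most $0.4m+2000k^2+10k\leq m/2$. As $|T|\geq m$, we have $r\geq1$.

Define islands with respect to $P_1,\dots,P_r$. Since $T$ is a tree, we can give the islands integer heights so that each $P_i$ ends one higher than it starts. Number the paths in non-decreasing order of starting height. For an island $K$, let $z(K)$ be the number of paths that start lower than $K$, and put $K$ into $F_{z(K)}$. If $P_i$ runs from $K$ to $K'$, then $z(K)<i\leq z(K')$. Cut $P_i$ into consecutive subpaths with indices $z(K)+1,\dots,z(K')$, all of length $3$ except for the one with index $i$, which is $M_i$. Where the subpaths with indices $h$ and $h+1$ meet, add their common vertex to $F_h$.

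Each $P_i$ loses at most $3(r-1)$ edges to links. As $3r^2\leq48k^2\leq m/2$, all three properties follow.
\end{proof}

\subsection{Embedding the decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The case $k=2$ is Thomason's result~\cite{Th} on long paths quoted in the introduction. For $k=3$, Ceroi and Havet~\cite{CH} proved that $n+1$ vertices suffice whenever $n\geq5$. So let $k\geq4$, let $T$ have $k$ leaves and $n\geq(10^5k)^{4k+2}$ vertices, and let $|G|=n+k-2\geq n+2$.

Suppose that some non-directed piece has at least $1000k$ vertices. Shortening it gives a tree with at most $n-1000k+4$ vertices and at most $k+2$ leaves. This tree lies in $G$ by Theorem~\ref{thm:linear} with $C=476$, and hence so does $T$ by Lemma~\ref{lem:restore}. We may therefore assume that $T$ has a decomposition as in Lemma~\ref{lem:decomp}. Say that $M_i$ runs from $x_{i-1}\in V(F_{i-1})$ to $y_i\in V(F_i)$.

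\medskip\noindent\emph{Cores.}
Let $S_0$ be the largest in-arborescence in $F_0$ with root $x_0$, and let $k_0$ be its number of vertices with no in-neighbour. Dually, let $S_r$ be the largest out-arborescence in $F_r$ with root $y_r$, and let $k_r$ be its number of vertices with no out-neighbour. As $x_0$ has degree at most $1$ in $F_0$, either $S_0$ is a single vertex or it has $k_0+1$ leaves, and similarly for $S_r$. The smallest subtree of $T$ containing both thus has at least $k_0+k_r$ leaves, so $k_0+k_r\leq k$.

Add edges to make each $F_i$ a tree, directing the new edges out of $x_0$ if $i=0$, into $y_r$ if $i=r$, and arbitrarily otherwise. For $0<i<r$, follow the path in $F_i$ from $y_i$ to $x_i$ for as long as its edges point forwards, and let $S_i$ be the directed path traversed. Call $i$ \emph{bad} if $0<i<r$ and $S_i$ does not reach $x_i$. Let $M_i'$ be the path on the internal vertices of $M_i$, omitting the first two if $i-1$ is bad. Then $|M_i'|\geq9000m$, and at most $m$ vertices of $T$ lie outside the paths $M_i'$.

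\medskip\noindent\emph{Intervals.}
We will use consecutive intervals $Z_0,U_1,Z_1,\dots,U_r,Z_r$. Let $|Z_i|=|S_i|$ for $0<i<r$, and $|Z_i|=|S_i|+k_i-1$ for $i\in\{0,r\}$, so that always $|Z_i|\leq2m$. Assign the vertices outside the $S_i$ to intervals as follows.
\begin{itemize}
\item A component of $F_i-V(S_i)$ goes to $U_{i+1}$ if the edge attaching it leaves $S_i$, and to $U_i$ if this edge enters $S_i$. By maximality, all such edges leave $S_0$ when $i=0$, and enter $S_r$ when $i=r$. If $i$ is bad, then $x_i$ goes to $U_i$.
\item The path $M_i'$ and the internal vertices of the links of index $i$ go to $U_i$. If $i$ is bad, then so do the first two internal vertices of $M_{i+1}$.
\end{itemize}
Let $|U_i|$ be the number of vertices assigned to $U_i$. The intervals have $n+k_0+k_r-2\leq|G|$ vertices in total, so they fit. Let $a_i$ and $b_i$ be the first and last vertices of $U_i$, and \emph{reserve} the first $7m$ and the last $7m$ vertices of $U_i$.

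\medskip\noindent\emph{Embedding.}
We build an embedding $\phi$ in five steps. The first four use at most $m$ vertices in total, none of them reserved.

\smallskip
(1) For $0<i<r$, embed $S_i$ along $Z_i$ in order. By Theorem~\ref{thm:DH} and its dual, embed $S_0$ in $Z_0$ with $x_0$ last, and $S_r$ in $Z_r$ with $y_r$ first. By Lemma~\ref{lem:median}, for each $1\leq i\leq r$ we have $b_i\to\phi(y_i)$, and also $\phi(x_{i-1})\to a_i$ unless $i-1$ is bad.

\smallskip
(2) Let $W_i$ consist of the first $120m$ vertices of $U_i$ except for the first $50m$. Define $W_i'$ in the same way from the other end of $U_i$. If $v\in Z_{i-1}$ is followed by $t\leq2m$ vertices of $Z_{i-1}$, then by Lemma~\ref{lem:median} it has at least $(t+120m)/2-t-50m\geq9m$ out-neighbours in $W_i$. Dually, each vertex of $Z_i$ has at least $9m$ in-neighbours in $W_i'$. By Theorem~\ref{thm:ES}, we can thus embed the components of each $F_i-V(S_i)$ in turn, in $W_{i+1}$ or $W_i'$ as assigned, among the unused out- or in-neighbours of the image of the vertex to which they attach.

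\smallskip
(3) If $i$ is bad, then $\phi(x_i)\in W_i'$. So the interval $(\phi(x_i),a_{i+1})$ consists of at least $50m$ vertices of $U_i$ followed by $Z_i$, which is fully used. At most $8m$ of its vertices are used or reserved. Lemma~\ref{lem:short} gives a directed path of length $3$ from $\phi(x_i)$ to $a_{i+1}$ through two other vertices of $U_i$. Map the first two internal vertices of $M_{i+1}$ to these.

\smallskip
(4) Consider a link of index $i$. The interval between the images of its ends contains all but at most $240m$ vertices of $U_i$, and so has at least $8000m$ vertices. At most $244m$ of them lie outside $U_i$, and at most $15m$ others are used or reserved. Taking $A$ to consist of these at most $259m$ vertices, Lemma~\ref{lem:short} embeds the link with its internal vertices in $U_i$. Do this for each link in turn.

\smallskip
(5) Exactly $|M_i'|$ vertices of $U_i$ are now unused. By Lemma~\ref{lem:span}, they form a directed path from $a_i$ to $b_i$, onto which we map $M_i'$. By (1) and (3), this completes the copy of each $M_i$, and hence of $T$.
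\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
J.~Ai and X.~Lian.
\newblock An improved finite bound for oriented trees in tournaments.
\newblock arXiv:2608.11667, 2026.

\bibitem{BM}
A.~Benford and R.~Montgomery.
\newblock Trees with few leaves in tournaments.
\newblock {\em Journal of Combinatorial Theory, Series B}, 155:141--170, 2022. arXiv:2103.06229.

\bibitem{BM2}
A.~Benford and R.~Montgomery.
\newblock Trees with many leaves in tournaments.
\newblock arXiv:2207.06384, 2022.

\bibitem{CH}
S.~Ceroi and F.~Havet.
\newblock Trees with three leaves are $(n+1)$-unavoidable.
\newblock {\em Discrete Applied Mathematics}, 141:19--39, 2004.

\bibitem{DH}
F.~Dross and F.~Havet.
\newblock On the unavoidability of oriented trees.
\newblock {\em Journal of Combinatorial Theory, Series B}, 151:83--110, 2021. arXiv:1812.05167.

\bibitem{ES}
A.~El~Sahili.
\newblock Trees in tournaments.
\newblock {\em Journal of Combinatorial Theory, Series B}, 92:183--187, 2004.

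\bibitem{HaT}
R.~H\"aggkvist and A.~Thomason.
\newblock Trees in tournaments.
\newblock {\em Combinatorica}, 11:123--130, 1991.

\bibitem{Ha}
F.~Havet.
\newblock On unavoidability of trees with $k$ leaves.
\newblock {\em Graphs and Combinatorics}, 19:101--110, 2003.

\bibitem{HT}
F.~Havet and S.~Thomass\'e.
\newblock Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture.
\newblock {\em Journal of Graph Theory}, 35:244--256, 2000.

\bibitem{HPT}
L.~S. Heath, S.~V. Pemmaraju and A.~N. Trenk.
\newblock Stack and queue layouts of directed acyclic graphs: Part I.
\newblock {\em SIAM Journal on Computing}, 28:1510--1539, 1999.

\bibitem{KMO}
D.~K\"uhn, R.~Mycroft and D.~Osthus.
\newblock A proof of Sumner's universal tournament conjecture for large tournaments.
\newblock {\em Proceedings of the London Mathematical Society}, 102:731--766, 2011.

\bibitem{LG}
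G.~Liu and Y.~Gao.
\newblock A linear threshold for embedding trees with few leaves in tournaments.
\newblock arXiv:2612.28847, 2026.

\bibitem{RW}
K.~B. Reid and N.~C. Wormald.
\newblock Embedding oriented $n$-trees in tournaments.
\newblock {\em Studia Scientiarum Mathematicarum Hungarica}, 18:377--387, 1983.

\bibitem{Th}
A.~Thomason.
\newblock Paths and cycles in tournaments.
\newblock {\em Transactions of the American Mathematical Society}, 296:167--180, 1986.

\end{thebibliography}

\end{document}
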